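\documentclass[aps,pra,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\openone}
\newcommand{\parTitle}[1]{\noindent\emph{#1} ---}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A dimension-independent guarantee of consensus from the averaged mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In quantum Darwinism, a plateau of the averaged quantum mutual information is taken to mean that observers holding random fractions of the environment can agree on the state of a system. For imperfect plateaus, this reading has rested on examples or on extra assumptions, such as a branching structure or small discord. We prove it for every finite-dimensional state. If the averaged mutual information at a fraction $f\le1/3$ lies within $\Delta$ nats of the entropy of the system, an observer holding a random fraction of that size can name a pure state of the system that fails verification with probability at most $7\Delta$. The bound involves no dimension, its linear scaling is optimal, and its constant tends to $2$ as $f\to0$. For a qubit system we also obtain an asymptotically exact bound. We then show that the customary criterion based on a relative deficit can fail in high dimension, and that three disjoint fractions, but not two, give a certificate without any averaging.
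\end{abstract}

\maketitle

\section{Introduction}

A state of a quantum system is called objective when several observers can learn it independently, each from a different part of the environment~\cite{OPZ,Zurek}. Quantum Darwinism tests for this by looking for a plateau, at the height of the entropy of the system, in the quantum mutual information (QMI) between the system and a growing environmental fraction. If the environment is inhomogeneous, the QMI is averaged over all fractions of a given size~\cite{BKZ,ZZ}. Chisholm, Innocenti and Palma~\cite{CIP24} showed on two families of states that omitting this average is misleading. They argued that the averaged QMI always has an operative meaning, because it measures \emph{consensus}: the number of observers who can learn the state from randomly assigned fractions.

The general argument behind this identification~\cite{CIP23} applies to the accessible information. The QMI also counts discord, and a fraction can reach the plateau value without holding a readable record~\cite{HKH,LO}. It is therefore not obvious what the averaged QMI guarantees. The closest result is due to Girolami \emph{et al.}~\cite{Girolami}. For pure states, they show that an \emph{exact} plateau, on \emph{all} fractions above some size, forces maximal classical correlations on fractions twice as large. For an imperfect plateau they prove only the opposite implication. Later robust results assume small discord~\cite{TADC}, a branching state~\cite{TYZ}, or accurate local readouts~\cite{Gu}. Results on generic dynamics~\cite{BPH,QR} show that most small fractions receive nearly classical information, but not that they receive enough of it. General tools that deduce approximate separability from small conditional mutual information~\cite{BCY,LW} lose a square root and a factor that grows with the dimension. Recent work addresses this dimension dependence for a different quantity, the conditional entanglement of mutual information~\cite{QHG,CEMI}.

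Here we show that the averaged QMI alone controls the error made by the observers. The bound is linear in the distance from the plateau and is independent of all dimensions. It holds for pure and mixed states with no assumed structure, and it applies to fractions of the same size as those for which the QMI is evaluated. It follows from a new entropic inequality for tripartite states.

\parTitle{Outline}
Section~\ref{sec:def} defines the error of an observer and relates it to agreement and discord. Section~\ref{sec:main} states and proves the main result, and Sec.~\ref{sec:qubit} sharpens it for a qubit. Section~\ref{sec:limits} shows which of its features cannot be improved. Section~\ref{sec:nonav} treats the non-averaged QMI, and Sec.~\ref{sec:concl} concludes.

\section{Quantifying consensus}
\label{sec:def}

We consider an arbitrary state $\rho$ of a $d$-dimensional system $\calS$ and an environment $\calE=\bigotimes_{i=1}^N\calE_i$ with finite-dimensional constituents. Von Neumann entropies are denoted by $H$ and measured in nats, and $H(\calS|\calF)=H(\calS\calF)-H(\calF)$. We write $\psi=\ketbra{\psi}$ for pure states and $h$ for the binary entropy.

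\parTitle{Deficit of the averaged QMI}
Let $\langle\cdot\rangle_l$ denote the uniform average over fractions $\calF$ made of $l=fN$ constituents. The averaged QMI is $\tilde I_l=\langle I(\calS:\calF)\rangle_l$, and its \emph{deficit} is
\begin{equation}
\Delta_l=H(\calS)-\tilde I_l=\langle H(\calS|\calF)\rangle_l .
\end{equation}
For disjoint fractions $A$ and $B$, strong subadditivity gives
\begin{equation}\label{eq:ssa}
H(\calS|AB)\le H(\calS|A),\quad H(\calS|A)+H(\calS|B)\ge0 .
\end{equation}
Hence $\Delta_l$ is non-increasing in $l$, and $\Delta_l+\Delta_m\ge0$ whenever $l+m\le N$. In Ref.~\cite{CIP24}, the consensus is evaluated as $\lfloor N/l\rfloor$ for the smallest $l$ with $\Delta_l\le0.01\,H(\calS)$.

\parTitle{Error of an observer}
Consider an observer who knows $\rho$ and holds a known fraction $\calF$. The observer measures a POVM $\{M_a\}$ on $\calF$ and, on outcome $a$, announces that the system is in the pure state $\psi_a$. The announcement is verified by measuring $\{\psi_a,\one-\psi_a\}$ on $\calS$. The smallest probability of failing is
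\begin{equation}\label{eq:p}
p(\calF)=1-\max_{\{M_a,\psi_a\}}\sum_a\Tr[(\psi_a\otimes M_a)\rho_{\calS\calF}] .
\end{equation}
For a randomly assigned fraction it is $\tilde p_l=\langle p(\calF)\rangle_l$. No pointer basis is presupposed.

\parTitle{Agreement and discord}
A small error implies agreement. Let observers holding disjoint fractions $A$ and $B$ measure optimally and announce $\psi$ and $\phi$. We have $\psi+\phi\le(1+\abs{\braket{\psi}{\phi}})\one$. Evaluating this on the state of $\calS$ conditioned on both outcomes, and averaging over the outcomes, gives
\begin{equation}\label{eq:agree}
\mathbb{E}\abs{\braket{\psi}{\phi}}\ge1-p(A)-p(B).
\end{equation}

A small error also implies that the correlations are readable. Let $J(\calS:\calF)=H(\calS)-\min\sum_aw_aH(\rho_{\calS|a})$ be the classical correlation, where the minimum is over measurements on $\calF$ and $w_a$ are the outcome probabilities. The discord is $I-J\ge0$. A state that passes the test $\psi_a$ with probability $1-e$ has entropy at most $g(e)=h(e)+e\ln(d-1)$. Since $g$ is concave,
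\begin{equation}\label{eq:fano}
\Delta_l\le H(\calS)-\langle J(\calS:\calF)\rangle_l\le g(\tilde p_l).
\end{equation}

Suppose finally that the system is decohered, so that each $\rho_{\calS\calF}$ is block diagonal in a fixed pointer basis. The best announcements are then pointer states, $p(\calF)$ is the usual error probability for the pointer value, and $J$ is the accessible information of Ref.~\cite{CIP23}. In that case $n$ observers with random disjoint fractions all find the correct value with probability at least $1-n\tilde p_l$.

Equation~\eqref{eq:fano} says that successful observers produce a plateau. To use the averaged QMI as a certificate, one needs the converse.

\section{Arbitrary environments}
\label{sec:main}

\parTitle{Main result}
The converse holds as soon as the environment can be shared among three observers.

\begin{theorem}\label{thm:main}
For every state of $\calS\calE$ and every $l\ge1$ with $n=\lfloor N/l\rfloor\ge3$,
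\begin{equation}\label{eq:main}
\tilde p_l\le c_n\Delta_l,\qquad
c_n=\begin{cases}7,&n=3,\\[2pt]
2+\dfrac{2}{\lfloor n/2\rfloor-1},&n\ge4 .\end{cases}
\end{equation}
\end{theorem}

By Eq.~\eqref{eq:agree}, two observers with random disjoint fractions then announce states with mean overlap at least $1-2c_n\Delta_l$. The function $g$ increases on $[0,1-1/d]$, so if $c_n\Delta_l$ lies in this interval, Eq.~\eqref{eq:fano} gives
\begin{equation}
\langle J(\calS:\calF)\rangle_l\ge H(\calS)-g(c_n\Delta_l).
\end{equation}
In particular, the averaged discord is at most $g(c_n\Delta_l)$. This is the implication that Ref.~\cite{Girolami} obtains only for zero deficit and doubled fractions.

For a qubit and the $99\%$ threshold of Ref.~\cite{CIP24}, we have $\Delta_l\le0.01\ln2$. A consensus of $3$ read from the averaged QMI thus guarantees an error below $4.9\%$ per observer. A consensus of $11$, the value found there, guarantees an error below $1.8\%$, whatever state produced the plot.

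Theorem~\ref{thm:main} follows from an inequality for two fixed fractions.

\begin{theorem}\label{thm:tri}
Every finite-dimensional state $\rho_{\calS AB}$ satisfies
\begin{equation}\label{eq:tri}
2-p(A)\ge\frac{e^{H(\calS|AB)}+e^{2H(\calS|AB)}}{e^{H(\calS|A)+H(\calS|B)}} .
\end{equation}
In particular, since $e^x\ge1+x$,
\begin{equation}\label{eq:lin}
p(A)\le2H(\calS|A)+2H(\calS|B)-3H(\calS|AB).
\end{equation}
\end{theorem}

Equation~\eqref{eq:tri} is an equality in two opposite situations: when $A$ and $B$ both hold a perfect record of a decohered system, and when $\calS$ is maximally mixed and uncorrelated with $AB$.

\parTitle{Proof of Theorem~\ref{thm:main}}
Averaging Eq.~\eqref{eq:lin} over disjoint fractions of sizes $l$ and $m$ gives
\begin{equation}\label{eq:avg}
\tilde p_l\le2\Delta_l+2(\Delta_m-\Delta_{l+m})-\Delta_{l+m}.
\end{equation}
For $n=3$, take $m=l$ and use $\Delta_{2l}\ge-\Delta_l$. For $n\ge4$, put $q=\lfloor n/2\rfloor$. Since $2ql\le N$, we have $\Delta_l\ge\Delta_{2l}\ge\dots\ge\Delta_{ql}\ge0$. Hence some $j\in\{1,\dots,q-1\}$ satisfies $\Delta_{jl}-\Delta_{(j+1)l}\le\Delta_l/(q-1)$. Take $m=jl$ and use $\Delta_{l+m}\ge0$. \hfill$\square$

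\parTitle{Strategy for Theorem~\ref{thm:tri}}
We use the relative entropy $D(\tau\|x)=\Tr\tau(\ln\tau-\ln x)$, where $x>0$ need not be normalized. We start from the separable state closest to many copies of $\rho_{AB}$, and apply a map that preserves separability and does not increase its trace. The result cannot be closer than the starting point, and this fact is Eq.~\eqref{eq:tri}. Using the closest separable state as a potential is an idea from the literature on faithful entanglement measures~\cite{Piani,BCY,LW}. Berta and Tomamichel~\cite{BT} combined it with multivariate trace inequalities, as we do.

The new ingredient is the map. In it, $B$ creates a copy of the system, the copy passes through
\begin{equation}\label{eq:Lambda}
\Lambda(x)=x+\Tr(x)\one=d(d+1)\int\! d\psi\;\psi\,x\,\psi ,
\end{equation}
and $A$ absorbs it. Here $d\psi$ is the unitarily invariant probability measure on pure states. The second form follows from $\int d\psi\,\psi^{\otimes2}=(\one+\mathrm{SWAP})/[d(d+1)]$ and shows that $\Lambda$ transmits no entanglement. The first form shows that $\Lambda$ nevertheless contains the identity map with weight one, whatever the value of $d$.

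\parTitle{Two estimates}
We first bound how much each stage changes the relative entropy.

\begin{lemma}\label{lem:Lambda}
Let $\tau$ be a state and $x>0$ an operator on $\calS R$, and let $\Lambda$ act on $\calS$. Then
\begin{equation}
D(\tau\|\Lambda(x))\le D(\tau\|x)-\ln\bigl(1+e^{H(\calS|R)_\tau}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda(x)=x+y$ with $y=\one_\calS\otimes x_R$. Write $\eta=H(\calS|R)_\tau$. By data processing,
\[
D(\tau\|y)=D(\tau_R\|x_R)-\eta\le D(\tau\|x)-\eta .
\]
For $0<w<1$, operator concavity of the logarithm, applied to $x/(1-w)$ and $y/w$, gives
\[
\ln(x+y)\ge(1-w)\ln x+w\ln y+h(w)\one .
\]
Thus $D(\tau\|x+y)\le D(\tau\|x)-w\eta-h(w)$. The maximum of $w\eta+h(w)$ is $\ln(1+e^\eta)$.
\end{proof}

The second estimate uses the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel~\cite{SBT}. For Hermitian $G_1,\dots,G_k$, it states that
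\begin{equation}\label{eq:GT}
\ln\Tr e^{\sum_jG_j}\le\int_{\mathbb R}\!dt\,\beta(t)\ln\Bigl\|\prod_{j}e^{\frac{1+it}{2}G_j}\Bigr\|_2^2 ,
\end{equation}
where $\beta(t)=\frac{\pi}{2}[\cosh(\pi t)+1]^{-1}$ is a probability density and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We combine it with a standard argument for permutation-invariant operators~\cite{Hayashi,BHOS}.

\begin{lemma}\label{lem:K}
Let $\tau,P,Q>0$ act on a space of dimension $d_0$, with $\Tr\tau=1$. Put $K_t=P^{\frac{1+it}{2}}Q^{-\frac{1+it}{2}}$, and on $r$ copies of the space define
\begin{equation}
\calK_{P,Q}(x)=\int\!dt\,\beta(t)\,K_t^{\otimes r}\,x\,(K_t^\dagger)^{\otimes r}.
\end{equation}
If $x>0$ is invariant under permutations of the copies, then
\begin{multline}
D(\tau^{\otimes r}\|\calK_{P,Q}(x))\le D(\tau^{\otimes r}\|x)\\
-r\Tr[\tau(\ln P-\ln Q)]+d_0^2\ln(r+1).
\end{multline}
\end{lemma}

\begin{proof}
Write $\tau_r=\tau^{\otimes r}$ and $y=\calK_{P,Q}(x)$. For $\omega>0$, let
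\[
G=\ln\omega+\ln P^{\otimes r}-\ln Q^{\otimes r}+\ln x .
\]
Apply Eq.~\eqref{eq:GT} to these four terms, in this order. The squared norm equals $\Tr[\omega K_t^{\otimes r}x(K_t^\dagger)^{\otimes r}]$, so concavity of the logarithm gives $\Tr e^G\le\Tr(\omega y)$. The Gibbs variational principle, $\ln\Tr e^G\ge\Tr[\tau_r(G-\ln\tau_r)]$, then yields
\begin{multline}\label{eq:omega}
\Tr(\tau_r\ln\omega)-\ln\Tr(\omega y)\\
\le D(\tau_r\|x)-r\Tr[\tau(\ln P-\ln Q)].
\end{multline}

The operator $y$ is positive definite and permutation invariant. Its spectral projectors $\Pi_1,\dots,\Pi_\nu$ are linearly independent and permutation invariant. Hence $\nu$ is at most the dimension of the space of such operators, which is $\binom{r+d_0^2-1}{r}\le(r+1)^{d_0^2}$. The pinched state $\hat\tau=\sum_j\Pi_j\tau_r\Pi_j$ commutes with $y$ and satisfies $\hat\tau\ge\tau_r/\nu$~\cite{Hayashi}.

Choose $\omega=\hat\tau y^{-1}$. Then $\Tr(\omega y)=1$, and operator monotonicity of the logarithm gives $\Tr(\tau_r\ln\omega)\ge D(\tau_r\|y)-\ln\nu$. Inserting this in Eq.~\eqref{eq:omega} proves the claim.
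\end{proof}

\parTitle{Construction of the map}
Both sides of Eq.~\eqref{eq:tri} are continuous in the state, so we may assume $\rho_{\calS AB}>0$. There is an operator $Y\ge0$ on $A$ with
\begin{equation}\label{eq:dual}
\Tr Y\le1-p(A),\qquad Y\ge\bra{\psi}\rho_{\calS A}\ket{\psi}\ \text{ for all }\psi .
\end{equation}
For $\psi$ restricted to a finite set, this is the semidefinite duality of quantum decision theory~\cite{Holevo,YKL}: the best success probability equals the least trace of such a $Y$. Now take an increasing sequence of finite sets with dense union. The corresponding operators $Y$ are positive with trace at most $1-p(A)$, and any limit point satisfies Eq.~\eqref{eq:dual}.

Put $Z=\rho_A+Y>0$, so that $\Tr Z\le2-p(A)$, and let
\begin{equation}
K_t=\rho_{\calS B}^{\frac{1+it}{2}}\rho_B^{-\frac{1+it}{2}},\qquad
L_s=\rho_{\calS A}^{\frac{1+is}{2}}Z^{-\frac{1+is}{2}},
\end{equation}
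with identities on the remaining factors understood. For an operator $\sigma$ on $AB$, define
\begin{equation}
\calT_{s,t}(\sigma)=\Tr_\calS\bigl[L_s\,\Lambda\bigl(K_t(\one_\calS\otimes\sigma)K_t^\dagger\bigr)L_s^\dagger\bigr].
\end{equation}

\begin{lemma}\label{lem:T}
If $\sigma\ge0$ is separable across $A^{\otimes r}:B^{\otimes r}$, then $\calT_{s,t}^{\otimes r}(\sigma)$ is separable and has trace at most $\Tr\sigma$.
\end{lemma}

\begin{proof}
The second form of Eq.~\eqref{eq:Lambda} gives $\calT_{s,t}=d(d+1)\int d\psi\,\mathcal A_\psi\otimes\mathcal B_\psi$, where
\begin{align*}
\mathcal A_\psi(a)&=\Tr_\calS[L_s(\psi\otimes a)L_s^\dagger],\\
\mathcal B_\psi(b)&=\bra{\psi}K_t(\one_\calS\otimes b)K_t^\dagger\ket{\psi}
\end{align*}
are completely positive maps on $A$ and on $B$, respectively. Applying $\calT_{s,t}$ to any one copy therefore preserves separability across $A^{\otimes r}:B^{\otimes r}$.

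Next let $a$ and $b$ be states of single copies of $A$ and $B$. Since $\Tr_\calS(K_t^\dagger K_t)=\one_B$, the operator $\gamma=\Tr_B[K_t(\one_\calS\otimes b)K_t^\dagger]$ is a state of $\calS$. Equation~\eqref{eq:dual} and the first form of Eq.~\eqref{eq:Lambda} give
\[
\Tr_\calS[\Lambda(\gamma)\rho_{\calS A}]=\Tr_\calS[\gamma\rho_{\calS A}]+\rho_A\le Z .
\]
Using $L_s^\dagger L_s=Z^{-\frac{1-is}{2}}\rho_{\calS A}Z^{-\frac{1+is}{2}}$, we obtain
\begin{align*}
\Tr\calT_{s,t}(a\otimes b)&=\Tr[L_s^\dagger L_s(\Lambda(\gamma)\otimes a)]\\
&\le\Tr\bigl[a\,Z^{-\frac{1-is}{2}}ZZ^{-\frac{1+is}{2}}\bigr]=1 .
\end{align*}
By linearity, $\calT_{s,t}$ does not increase the trace of any separable operator on $AB$.

Finally, apply the map to the $r$ copies one at a time. At each step the current operator is separable, and so is its marginal on the copy being acted on. The new trace depends only on this marginal, so the trace never increases.
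\end{proof}

\parTitle{Proof of Theorem~\ref{thm:tri}}
Let $E_r$ be the minimum of $D(\rho_{AB}^{\otimes r}\|\sigma)$ over states $\sigma$ that are separable across $A^{\otimes r}:B^{\otimes r}$. By convexity there is a permutation-invariant minimizer $\sigma$. It is positive definite, because $E_r$ is finite and $\rho_{AB}>0$. Define
\begin{align*}
x_0&=\one_\calS^{\otimes r}\otimes\sigma, & x_1&=\calK_{\rho_{\calS B},\rho_B}(x_0),\\
x_2&=\Lambda^{\otimes r}(x_1), & x_3&=\calK_{\rho_{\calS A},Z}(x_2).
\end{align*}
These operators are all positive definite and permutation invariant. Put $D_j=D(\rho_{\calS AB}^{\otimes r}\|x_j)$ and $\xi_r=d_0^2\ln(r+1)$, with $d_0=\dim(\calS AB)$. Then
\begin{align}
D_0&=E_r-rH(\calS|AB),\label{eq:D0}\\
D_1&\le D_0+rH(\calS|B)+\xi_r,\label{eq:D1}\\
D_2&\le D_1-r\ln\bigl(1+e^{H(\calS|AB)}\bigr),\label{eq:D2}\\
D_3&\le D_2+r\bigl[H(\calS|A)+\ln\Tr Z\bigr]+\xi_r.\label{eq:D3}
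\end{align}
Equation~\eqref{eq:D0} follows from the definitions, and Eq.~\eqref{eq:D1} is Lemma~\ref{lem:K}. Equation~\eqref{eq:D2} is Lemma~\ref{lem:Lambda} applied to each copy of $\calS$ in turn, with $R$ comprising all other factors. Since $\rho_{\calS AB}^{\otimes r}$ is a product, the conditional entropy is $H(\calS|AB)$ each time. Equation~\eqref{eq:D3} is Lemma~\ref{lem:K} together with $\Tr(\rho_A\ln Z)\le-H(A)+\ln\Tr Z$, which expresses $D(\rho_A\|Z/\Tr Z)\ge0$.

Tracing all copies of $\calS$ out of $x_3$ gives
\[
\sigma'=\iint\!ds\,dt\,\beta(s)\beta(t)\,\calT_{s,t}^{\otimes r}(\sigma).
\]
By Lemma~\ref{lem:T}, $\sigma'$ is separable and $\Tr\sigma'\le1$. The definition of $E_r$ and data processing give
\[
E_r\le D(\rho_{AB}^{\otimes r}\|\sigma')\le D_3 .
\]
We combine this with Eqs.~\eqref{eq:D0}--\eqref{eq:D3} and cancel $E_r$. Dividing by $r$ and letting $r\to\infty$, we find
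\begin{multline*}
\ln\Tr Z\ge H(\calS|AB)+\ln\bigl(1+e^{H(\calS|AB)}\bigr)\\
-H(\calS|A)-H(\calS|B).
\end{multline*}
Since $\Tr Z\le2-p(A)$, this proves Eq.~\eqref{eq:tri}. \hfill$\square$

The $r$ copies are only a device of the proof. The error $p(A)$ refers to one measurement on one copy of the fraction.

\section{Qubit systems}
\label{sec:qubit}

When the system is a qubit, as in Ref.~\cite{CIP24}, a different argument removes the factor $2$ in front of $\Delta_l$ in Eq.~\eqref{eq:avg} for large environments. The constituents may still have any dimension. Let $D_{\rm b}(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$.

\begin{theorem}\label{thm:qubit}
Let $d=2$, and let $l,m\ge1$ and $k\ge2$ be integers with $l+km\le N$. Every state of $\calS\calE$ satisfies
\begin{equation}\label{eq:qubit}
\Bigl(1-\frac{1+\ln k}{k}\Bigr)\tilde p_l\le D_{\rm b}\Bigl(\frac{\tilde p_l}{k}\Big\|\,\tilde p_l\Bigr)\le\Delta_l+\Delta_m .
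\end{equation}
\end{theorem}

As $k\to\infty$, the second inequality becomes $\tilde p_l\le1-e^{-\Delta_l-\Delta_m}$.

\parTitle{A monogamy relation}
For a pure global state, $p(\calF)$ is the geometric measure of entanglement~\cite{SKB} between $\calS$ and the complement of $\calF$. This measure is known to be monogamous when all parties are qubits~\cite{GYG}. The next lemma requires only $\calS$ to be a qubit.

\begin{lemma}\label{lem:mono}
If $\calS$ is a qubit and $\calS RAB$ is in a pure state, then $p(RA)+p(RB)\le p(R)$.
\end{lemma}

\begin{proof}
First let $R$ be trivial. Choose a basis in which $\rho_\calS$ has Bloch vector $(u,0,0)$ with $u\ge0$, so that $p(R)=(1-u)/2$. The state is $\ket0\ket{e_0}+\ket1\ket{e_1}$ with $\braket{e_j}=1/2$. Put $\alpha_j=\Tr_B\ketbra{e_j}$ and $V=2\|\sqrt{\alpha_0}\sqrt{\alpha_1}\|_1$.

The holder of $B$ performs quantum erasure~\cite{EB}. By Uhlmann's theorem, there is a unitary $U=\sum_be^{i\varphi_b}\ketbra{b}$ on $B$ with $\bra{e_0}U\ket{e_1}=V/2$. Measuring $b$ and announcing $(\ket0+e^{-i\varphi_b}\ket1)/\sqrt2$ succeeds with probability $\frac12\|\ket{e_0}+U\ket{e_1}\|^2=(1+V)/2$. Thus $p(B)\le(1-V)/2$.

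The holder of $A$ uses a measurement whose outcome statistics attain the fidelity between $2\alpha_0$ and $2\alpha_1$~\cite{FC}. Let outcome $a$ have probability $w_a$ and leave $\calS$ with Bloch vector $\vec v_a=(x_a,y_a,z_a)$. Then $\sum_aw_a\sqrt{1-z_a^2}=V$ and $\sum_aw_ax_a=u$. The function $x\mapsto\sqrt{x^2+z^2}-x$ is non-increasing, and $x_a\le\sqrt{1-z_a^2}$. Therefore
\[
|\vec v_a|\ge\sqrt{x_a^2+z_a^2}\ge x_a+1-\sqrt{1-z_a^2}.
\]
Announcing the direction of $\vec v_a$ gives
\[
p(A)\le\tfrac12\Bigl(1-\sum_aw_a|\vec v_a|\Bigr)\le\tfrac12(V-u).
\]
Adding the two bounds proves the claim for trivial $R$.

In general, refine an optimal POVM on $R$ to rank one, keeping the same announcements. Each outcome leaves $\calS AB$ in a pure state. Apply the previous case to each of these states and average.
\end{proof}

\parTitle{Proof of Theorem~\ref{thm:qubit}}
Take disjoint fractions $A,B_1,\dots,B_k$, with $A$ of size $l$ and the others of size $m$, and purify the global state. For a fraction $B$, let $B^c$ comprise everything except $\calS$ and $B$, including the purifying system. Lemma~\ref{lem:mono} says that $B\mapsto p(B^c)$ is superadditive on disjoint fractions. Hence
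\begin{equation}\label{eq:mono}
\sum_jp(B_j^c)\le p\bigl((B_1\cdots B_k)^c\bigr)\le p(A).
\end{equation}

We now use the recovery theorem of Refs.~\cite{BHOS,SBT}. For $A$ contained in $X$, it provides a channel $\mathcal R:A\to X$ with the following property: for every measurement on $\calS X$, the relative entropy of the statistics of $\rho_{\calS X}$ with respect to those of $\mathcal R(\rho_{\calS A})$ is at most $H(\calS|A)-H(\calS|X)$. Take $X=B_j^c$, for which $H(\calS|X)=-H(\calS|B_j)$. As the measurement, take the optimal strategy on $X$ followed by its verification.

On $\rho_{\calS X}$ this fails with probability $p(B_j^c)\le p(A)$. On $\mathcal R(\rho_{\calS A})$ it fails with probability at least $p(A)$, because the holder of $A$ could apply $\mathcal R$ and then that strategy. Since $D_{\rm b}(a\|b)$ increases with $b$ for $b\ge a$,
\[
D_{\rm b}\bigl(p(B_j^c)\|p(A)\bigr)\le H(\calS|A)+H(\calS|B_j).
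\]
Average this over $j$ and over the choice of fractions. The function $D_{\rm b}(a\|b)$ is jointly convex and decreases with $a$ for $a\le b$. Equation~\eqref{eq:mono} therefore gives the second inequality in Eq.~\eqref{eq:qubit}. The first follows from $D_{\rm b}(a\|b)\ge a\ln(a/b)+b-a$. \hfill$\square$

\section{Limits of the averaged QMI}
\label{sec:limits}

\parTitle{Optimality of the bounds}
Consider $\rho=\int d\psi\,\psi^{\otimes(N+1)}$. Its marginals are maximally mixed on symmetric subspaces, so $\Delta_l=\ln\frac{l+d}{l+1}$. The task in Eq.~\eqref{eq:p} is to estimate a pure state from $l$ copies, and the optimal fidelity is $\frac{l+1}{l+d}$~\cite{MP,BM}. Thus
\begin{equation}
\tilde p_l=1-e^{-\Delta_l}.
\end{equation}
Letting $l\to\infty$ with $N=nl$ shows that, for every $n$ and $d$, the linear scaling in Theorem~\ref{thm:main} is optimal and no constant below $1$ is possible. For $d=2$ and fixed $l$, take $k=m=\lfloor\sqrt{N-l}\rfloor$ and let $N\to\infty$. Both sides of the second inequality in Eq.~\eqref{eq:qubit} then tend to $\Delta_l$, so that inequality is asymptotically exact.

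\parTitle{Relative deficits}
Theorem~\ref{thm:main} involves the absolute deficit, whereas thresholds are usually set on $\Delta_l/H(\calS)$. In high dimension the difference is essential. Fix $n\ge3$, let $N=nl$ and $d=N+1$, and place the system and $N$ constituents of dimension $d$ in their totally antisymmetric pure state. Antisymmetric states are a known source of extreme behaviour in entanglement theory~\cite{CSW}.

The marginal on $j$ parties is $\Pi^-_j/\binom dj$, where $\Pi^-_j$ is the antisymmetric projector. Hence $H(\calS)=\ln d$ and
\begin{equation}
\Delta_l=\ln\frac{d-l}{l+1}\le\ln(n-1),
\end{equation}
so $\tilde I_l/H(\calS)\to1$ as $l\to\infty$. On the other hand, the exclusion principle gives $\bra\psi\Pi^-_{l+1}\ket\psi\le\Pi^-_l/(l+1)$, that is, $\bra\psi\rho_{\calS\calF}\ket\psi\le\rho_\calF/(d-l)$. After any measurement on $\calF$, all eigenvalues of the conditional state of $\calS$ are thus at most $1/(d-l)$. Consequently
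\begin{equation}
\tilde p_l\ge1-\frac1{d-l}\to1,\qquad J(\calS:\calF)\le\ln\frac{n}{n-1}.
\end{equation}
For large $l$, any fixed relative threshold reports a consensus of at least $n$, although the $n$ observers almost always fail. The operative reading proposed in Ref.~\cite{CIP24} therefore needs an absolute threshold if it is to hold in every dimension.

\parTitle{Pointer bases}
The announced states cannot in general be taken from one orthonormal basis. Let $\ket{\psi_x}$, $x=1,\dots,4$, be the eigenstates of the Pauli operators $\sigma_z$ and $\sigma_x$, and consider $\frac12\sum_x\ket{\psi_x}\ket{x}^{\otimes N}$. For $1\le l<N$, every observer reads $x$, and $\Delta_l=\tilde p_l=0$. Yet the accessible information, for which $\calS$ is measured too, is only $\frac12\ln2=\frac12H(\calS)$~\cite{locking}. A plateau thus certifies agreement on the state of the system. Orthogonality of the possible states is a further property, which the plateau does not imply.

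\section{Certificates from the non-averaged QMI}
\label{sec:nonav}

Reference~\cite{CIP24} shows that a plateau along one nested sequence of fractions can overestimate the number of records. Such a plateau need not even certify the fractions for which it is computed. Let $\calS$ be a qubit, $\ket\Phi$ a Bell state, and $\ket\perp$ a third level of $\calE_1$ and $\calE_N$. Consider
\begin{equation}
\tfrac1{\sqrt2}\bigl(\ket\Phi_{\calS\calE_1}\ket\perp_{\calE_N}+\ket\Phi_{\calS\calE_N}\ket\perp_{\calE_1}\bigr),
\end{equation}
with all other constituents uncorrelated. For $1\le l<N$, the fraction $\calE_1\cdots\calE_l$ and its complement both have QMI exactly $H(\calS)$. Each holds the Bell partner with probability $1/2$ and is otherwise uncorrelated with $\calS$, so both have $p=1/4$. Neither a nested sequence nor a pair of disjoint fractions is therefore a certificate. The averaged QMI of this state is $2fH(\calS)$ and has no plateau.

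Three disjoint fractions $A,B,C$ always suffice. By Eq.~\eqref{eq:ssa}, $-H(\calS|AB)\le H(\calS|C)$. Inserting this in Eq.~\eqref{eq:lin} and summing over cyclic permutations gives
\begin{equation}
\sum_{\calF=A,B,C}p(\calF)\le7\sum_{\calF=A,B,C}\bigl[H(\calS)-I(\calS:\calF)\bigr].
\end{equation}
Three values of the non-averaged QMI thus certify three records. Averaging extends the guarantee from chosen fractions to random ones, which is the step from redundancy to consensus in the terminology of Ref.~\cite{CIP23}.

\section{Conclusions}
\label{sec:concl}

We proved that, for fractions no larger than a third of the environment, the deficit of the averaged QMI bounds the error of randomly assigned observers linearly, for every state and in every dimension. Agreement between observers and small discord follow from the plateau and need not be assumed. The examples show that the linear scaling is optimal, that two fractions are not enough, that the deficit must be measured in absolute terms, and that no fixed pointer basis is implied.

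For qubits the bound of Theorem~\ref{thm:qubit} is asymptotically exact. We have not determined the best constant in Theorem~\ref{thm:main}; in the limit of many observers it lies between $1$ and $2$. We also leave open what an imperfect plateau guarantees when it begins only at a fraction between $1/3$ and $1/2$.

\end{document}
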